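\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Classical $r$-matrices over simple algebras]{Classical $r$-matrices over arbitrary simple algebras and convex polyhedra}
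\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical Yang-Baxter equation with spectral parameters, and the associated $D$-bialgebra structures on $A\ps z$, for every finite-dimensional simple complex algebra $A$ with an invariant metric. No identities are imposed on $A$. All solutions with the standard pole come from vector bundles on curves of genus at most one.

If the structure tensor of $A$ is semistable, the curve carries a flat cone metric of non-negative curvature. If its orbit is closed, the Belavin-Drinfeld classification by types holds with exactly one additional class. This class is absent for all algebras with a compact form. It is present for certain commutative algebras: every convex polyhedron whose cone angles are rational multiples of $\pi$ occurs as the domain of the spectral parameter, and the resulting solutions require algebraic functions of arbitrarily large genus.
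\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}
Belavin and Drinfeld \cite{BD} proved that the non-degenerate solutions of the classical Yang-Baxter equation (CYBE) over a simple complex Lie algebra $\mathfrak g$ are elliptic, trigonometric or rational. The spectral parameter thus ranges over a torus, a cylinder or a plane. These are the curves with a one-form without zeros; see \cite{BG,Ab1} for the algebro-geometric and \cite{CWY} for the gauge-theoretic view of this fact. For topological Lie bialgebra structures on $\mathfrak g\ps z$, Montaner, Stolin and Zelmanov \cite{MSZ} showed that the non-trivial doubles are $\mathfrak g\ls z\times\mathfrak g[z]/z^n\mathfrak g[z]$ with $n\le2$. The values $n=1,2$ add the quasi-trigonometric and quasi-rational solutions to the list \cite{AMSZ}.

The equation itself does not need the Jacobi identity. Let $A$ be a finite-dimensional simple complex algebra, not assumed to satisfy any identity. Let $\beta$ be an \emph{algebra metric} on $A$, that is, a non-degenerate symmetric form with $\beta(ab,c)=\beta(a,bc)$, and let $\gamma\in A\otimes A$ be the dual tensor. We call $A$ a \emph{simple metric algebra}. An \emph{$r$-matrix of type $(n,\lambda)$} over $A$ is a series
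\begin{equation}\label{eq:type}
r(x,y)=\frac{y^n\lambda(x)\gamma}{x-y}+r_0(x,y),\qquad n\ge0,\quad \lambda\in\bC\ps z^\times,\quad r_0\in(A\otimes A)\ps{x,y},
\end{equation}
which solves the $A$-CYBE
\begin{equation}\label{eq:cybe}
r^{13}(z_1,z_3)r^{12}(z_1,z_2)-r^{12}(z_1,z_2)r^{23}(z_2,z_3)+r^{23}(z_2,z_3)r^{13}(z_1,z_3)=0.
\end{equation}
We call $r$ \emph{equivalent} to
\begin{equation}\label{eq:equiv}
\kappa\,(\varphi(x)\otimes\varphi(y))\,r(u(x),u(y)),\qquad \kappa\in\bC^\times,\quad \varphi\in\Aut_{\bC\ps z}(A\ps z),\quad u\in z\bC\ps z^\times.
\end{equation}

Abedin \cite{Ab2} introduced this setting and identified $r$-matrices with the non-degenerate topological $D$-bialgebra structures $\delta_r$ on $A\ps z$, where $D$-bialgebras are meant in the sense of Zhelyabin \cite{Zh}. He proved $n\le2$ for \emph{geometrically admissible} algebras, and he found normal forms for unital \emph{strongly geometrically admissible} algebras. Both hypotheses are conditions on all lattices in $A\ls z$. For Lie, associative and Jordan algebras they are verified by means of trace formulas for $\beta$ and the rigidity of semisimple algebras.

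This leaves open how much of the Belavin-Drinfeld theory depends on the identities of $A$, and what happens for a general simple algebra. We show that invariant theory can replace the identities, and that one new class of solutions appears.

\subsection*{Content and results}
Our first result needs no hypothesis on $A$. Its first part is proved in Section \ref{sec:doubles} and the others in Section \ref{sec:geom}.

\begin{maintheorem}\label{A}
Let $A$ be a simple metric algebra of dimension $d$.
\begin{enumerate}
\item Every non-triangular topological $D$-bialgebra structure on $A\ps z$ in the variety generated by $A$ is isomorphic to $\delta_r$ for an $r$-matrix $r$.
\item Every $r$-matrix is the expansion at a point $(p,p)$ of a global section of $\cA\boxtimes\cA(\Delta)$, where $\cA$ is a vector bundle of algebras on a smooth projective curve $X$. This \emph{spectral curve} $X$ is determined by $r$ and has genus at most one.
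\item Up to equivalence, the $r$-matrices whose spectral curve has genus one are precisely the \emph{elliptic} $r$-matrices $r_\sigma(x-y)$ of Subsection \ref{sec:elliptic}. They are attached to pairs of commuting automorphisms of $(A,\beta)$ without a common non-zero fixed vector.
\item Every $r$-matrix satisfies $n\le\max\{2,d-1\}$. For each $d\ge3$ there is a commutative simple metric algebra for which the bound is attained.
\end{enumerate}
\end{maintheorem}

In particular, the bound $n\le 2$ fails for some simple algebras. To see when it holds, let $Z(A)\subseteq(\bC^d)^{\otimes3}$ be the set of structure tensors of $A$ in all orthonormal bases. It is one orbit of $\mathrm O_d(\bC)$. We call $A$ \emph{semistable} if $0\notin\overline{Z(A)}$, and \emph{polystable} if $Z(A)$ is closed. Semistability only asks that a single homogeneous orthogonal invariant of positive degree be non-zero. The automorphisms of $A$ rescale $\beta$ by a character $\chi$, whose order we denote by $e$. Finally, to an $r$-matrix of type $(n,\lambda)$ we attach the formal one-form
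\[
\eta\coloneqq\frac{dz}{z^n\lambda(z)}.
\]
The next two theorems are proved in Section \ref{sec:curv}.

\begin{maintheorem}\label{B}
Let $A$ be a semistable simple metric algebra. Then $e$ is finite, and for every $r$-matrix over $A$ the power $\eta^e$ is a rational $e$-differential without zeros on the spectral curve. In particular $n\le2$.
\end{maintheorem}

Thus $\eta$ is a multivalued form with a pole of order $\theta_q\in\frac1e\bZ_{\ge0}$ at each $q\in X$. The metric $|\eta|$ is flat. It has cone angle $2\pi(1-\theta_q)\le2\pi$ at the points with $\theta_q<1$, and the other points lie at infinite distance. We call $r$ \emph{polyhedral} if some $\theta_q$ is not an integer. In this case $X=\bP^1$ and, in a coordinate $t$ with $\theta_\infty=0$, the form $\eta$ is a constant multiple of a Schwarz-Christoffel differential
\begin{equation}\label{eq:SC}
\prod_{i=1}^m(t-t_i)^{-\theta_i}\,dt,\qquad \theta_i\in\mathbb Q_{>0},\qquad\theta_1+\dots+\theta_m=2.
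\end{equation}
If all $\theta_i<1$, then $(X,|\eta|)$ is the surface of a convex polyhedron, possibly a doubly covered polygon, by Alexandrov's theorem \cite{Al}.

\begin{maintheorem}\label{C}
Let $A$ be a polystable simple metric algebra. Every $r$-matrix over $A$ is equivalent to an $r$-matrix in exactly one of the following classes:
\begin{enumerate}
\item \emph{elliptic};
\item \emph{trigonometric}: $\displaystyle\frac{1}{\exp(x-y)-1}\sum_{j=0}^{m-1}\exp\Bigl(\frac{j(x-y)}m\Bigr)\gamma_j+P\Bigl(\exp\frac xm,\exp\frac ym\Bigr)$;
\item \emph{rational}: $\dfrac{\gamma}{x-y}+P(x,y)$;
\item \emph{quasi-trigonometric}: $\dfrac{y\gamma}{x-y}+P(x,y)$;
\item \emph{quasi-rational}: $\dfrac{y^2\gamma}{x-y}+P(x,y)$;
\item \emph{polyhedral}. Such an $r$-matrix is equivalent to a rational function on $Y\times Y$, for a finite Galois cover $Y\to\bP^1$ branched only over the poles of $\eta$.
\end{enumerate}
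In \textup{(2)}, $\sigma$ is an automorphism of $(A,\beta)$ of order $m$, the tensor $\gamma_j$ is the component of $\gamma$ in $A_j\otimes A_{-j}$, and $P\in L(A,\sigma)^{\otimes2}$. In \textup{(3)--(5)}, $P\in(A\otimes A)[x,y]$.

Class \textup{(6)} is empty if all automorphisms of $A$ preserve $\beta$. In particular, \textup{(1)--(5)} is the complete list for every simple metric algebra with a compact form.
\end{maintheorem}

We say that $A$ has a \emph{compact form} if, for some multiple of $\beta$, there is an orthonormal basis in which complex conjugation of coordinates is an automorphism or an anti-automorphism of $A$. This covers the simple Lie, associative, Jordan, alternative and Malcev algebras. It also covers the complexification of any real simple algebra with a positive definite algebra metric, for instance the Griess algebra. Moreover, a generic structure tensor is polystable with $e=1$. Over $\bC$, and up to constant factors, Theorems \ref{B} and \ref{C} contain Theorems A and B of \cite{Ab2}; see Remark \ref{rem:adm}.

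In Section \ref{sec:poly} we show that the sixth class exists and that Theorem \ref{B} is the only restriction on $\eta$ in genus zero.

\begin{maintheorem}\label{D}
For every $N\ge1$ there is a commutative polystable simple metric algebra $A_N$ of dimension $2N+1$ with the following properties.
\begin{enumerate}
\item Every differential \eqref{eq:SC} with all $N\theta_i/2\in\bZ$ is the form $\eta$ of an explicit $r$-matrix over $A_N$ with $n=0$. Hence every convex polyhedron with cone angles in $\pi\mathbb Q$ occurs as $(X,|\eta|)$ for some $N$.
\item If $N$ is odd, $A_N$ has $r$-matrices which are not equivalent to a rational function on $Y\times Y$ for any curve $Y$ of genus less than $(N-1)(N-2)/2$.
\end{enumerate}
\end{maintheorem}

Several of our tools come from earlier work. The passage from lattices to sheaves is due to Ostapenko \cite{Os} and Abedin \cite{Ab1}, and the section of $\cA\boxtimes\cA(\Delta)$ is built as in Burban and Galinat \cite{BG}. The reduction to finite-dimensional Manin triples follows Stolin \cite{Sto}. Pencils of multiplications were linked to the CYBE by Golubchik, Odesskii and Sokolov \cite{GS,OS}. In place of trace forms and rigidity we use Harder-Narasimhan filtrations and an estimate for structure constants, Lemma \ref{lem:mid}, which needs only the cyclic symmetry of $\beta(ab,c)$.

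\subsection*{Notation and conventions}
The ground field is $\bC$. Further notation is collected in Appendix \ref{sec:not}.

\section{Simple metric algebras and their $r$-matrices}

\subsection{Simple metric algebras}\label{sec:simple}
From now on $(A,\beta)$ is a simple metric algebra of dimension $d$. By Burnside's theorem the multiplications $L_a,R_a$ generate the associative algebra $\End(A)$. Hence $A\otimes E$ is simple for every field $E\supseteq\bC$.

A symmetric associative form on $A\otimes E$ equals $\beta(T\cdot,\cdot)$ for an operator $T$ commuting with all multiplications, so it is a multiple of $\beta$. This defines the algebraic character $\chi$ of $G\coloneqq\Aut(A)$ by $\beta(ga,gb)=\chi(g)\beta(a,b)$. Note also that $aA=0$ implies $\beta(a,A^2)=0$, hence $a=0$.

The structure tensor in an orthonormal basis $\{b_i\}$ is $c_{ijk}=\beta(b_ib_j,b_k)$. It is invariant under cyclic permutations of the indices. Rescaling $\beta$ rescales $Z(A)$, so semistability and polystability depend only on $A$. For $g\in G$ the basis $\chi(g)^{-1/2}gb_i$ is orthonormal, and therefore
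\begin{equation}\label{eq:scale}
\chi(g)^{-1/2}Z(A)=Z(A).
\end{equation}

\subsection{Manin triples}\label{sec:manin}
Put $B(a,b)\coloneqq\beta(a,b)\eta$ for $a,b\in A\ls z$. Orthogonal complements in $A\ls z$ refer to the form $\operatorname{res}_0B$. The algebra $D_n(A)=A\ls z\times A[z]/z^nA[z]$ carries the difference of the forms $\operatorname{res}_0B$ of its two factors, and it contains $A\ps z$ diagonally.

We use the following results of \cite[Theorem 5.2, Corollary 5.3 and Subsection 4.4]{Ab2}, which hold for all simple metric algebras.
\begin{itemize}
\item Series \eqref{eq:type} correspond bijectively to complements $W$ of $A\ps z$ in $D_n(A)$. The projection $W_+\subseteq A\ls z$ of $W$ is spanned by the coefficients in the expansion $r=\sum_{k,i}r_{k,i}(x)\otimes b_iy^k\in(A\ls x\otimes A)\ps y$.
\item The series $r$ solves \eqref{eq:cybe} if and only if $W$ is an isotropic, equivalently Lagrangian, subalgebra. In that case $r=\overline r$, where $\overline r(x,y)\coloneqq-r^{21}(y,x)$, and
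\begin{equation}\label{eq:W}
A\ps z+W_+=A\ls z,\qquad\dim(A\ps z\cap W_+)<\infty,\qquad W_+^\perp\subseteq W_+.
\end{equation}
\end{itemize}
The equivalence \eqref{eq:equiv} replaces $W_+$ by $\varphi(u^*W_+)$ and $\eta$ by $(\kappa\chi(\varphi))^{-1}u^*\eta$. It preserves $n$. If $e$ is finite, the factor $\chi(\varphi)$ is constant.

\subsection{Examples of polystable algebras}

\begin{lemma}\label{lem:KN}
\begin{enumerate}
\item If the matrix $H_{il}\coloneqq\sum_{j,k}c_{ijk}\overline{c_{ljk}}$ is symmetric in some orthonormal basis, then $A$ is polystable.
\item If $A$ has a compact form, then $A$ is polystable and $e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By cyclic symmetry, the standard Hermitian product satisfies $\langle\xi c,c\rangle=3\sum_{i,l}\xi_{li}H_{il}$ for $\xi\in\mathfrak{so}_d(\bC)$. If $H$ is symmetric, this vanishes. So $c$ is a critical point of the norm on its orbit, and the orbit is closed by the Kempf-Ness theorem \cite{KN}.

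For a compact form we have $\overline{c_{ijk}}=c_{ijk}$ or $\overline{c_{ijk}}=c_{ikj}$. In both cases $H$ is symmetric. Moreover one of the orthogonal invariants $\sum c_{ijk}c_{ijk}$ and $\sum c_{ijk}c_{ikj}$ equals $\|c\|^2\ne0$. It is quadratic, so \eqref{eq:scale} gives $\chi=1$.
\end{proof}

Real tensors are Zariski dense among the cyclic tensors, and the union of the closed orbits is constructible. Hence a generic cyclic tensor has a closed orbit and satisfies $\sum c_{ijk}^2\ne0$. The same holds among symmetric and among alternating tensors.

\begin{remark}\label{rem:adm}
A geometrically admissible algebra in the sense of \cite{Ab2} is semistable with $e=1$, and a strongly geometrically admissible one is polystable. This is not used below.

To see it, put $t=z^{-1}$. By \cite[Theorem 1.4]{Ke} there is a one-parameter subgroup $g$ of $\mathrm O(A,\beta)$ such that the structure tensor $c(t)$ in the basis $g(t)b_i$ is polynomial in $t$ and $c(0)$ has a closed orbit. Then $U=g(t)A[t]$ is a lattice on which $\beta$ is perfect, with fibre $c(0)$ at $t=0$. If $c(0)=0$, then $t^{-1}U$ is also closed under multiplication and $\beta$ has a pole on it, contrary to admissibility. Strong admissibility says that $c(0)$ defines an algebra isomorphic to $A$. So a multiple of $c(0)$ lies in $Z(A)$, and $Z(A)$ is closed.

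Finally, if $1<e<\infty$, choose $\sigma\in G$ of finite order $m$ with $\chi(\sigma)\neq1$. On the lattice $\bigoplus_{j=0}^{m-1}t(1-z)^{j/m}A_j[t]$ the form $\beta$ takes values outside $\bC(t)$, again contrary to admissibility.
\end{remark}

\section{Non-triangular $D$-bialgebra structures are non-degenerate}\label{sec:doubles}

\subsection{The statement}
A continuous map $\delta\colon A\ps z\to(A\otimes A)\ps{x,y}$ makes the continuous dual $A\ps z^\vee$ an algebra. The \emph{double} $D=A\ps z\oplus A\ps z^\vee$ has a unique multiplication for which both summands are subalgebras and the evaluation form $\mathrm{ev}$ is an algebra metric. The map $\delta$ is a $D$-bialgebra structure in the variety generated by $A$ if $D$ satisfies all polynomial identities of $A$.

A \emph{trace extension} is a commutative associative ring $R\supseteq\bC\ps z$ with a functional $\ell$ such that the form $\ell(fg)$ is non-degenerate, makes $\bC\ps z$ Lagrangian, and represents all continuous functionals on $\bC\ps z$.

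\begin{proposition}\label{prop:double}
Suppose that $D$ satisfies all polynomial identities of $A$. Then there is a trace extension $(R,\ell)$ with $(D,\mathrm{ev},A\ps z)\cong(A\otimes R,\beta\otimes\ell,A\otimes\bC\ps z)$.
\end{proposition}

By \cite[Proposition 2.9]{MSZ}, a trace extension is either trivial or isomorphic to $\bC\ls z\times\bC[z]/(z^n)$ with $\ell(f,g)=\operatorname{res}_0(f-g)\eta$ for some $(n,\lambda)$. In the first case $\delta$ is triangular, by definition. In the second case $D\cong D_n(A)$, and $\delta\cong\delta_r$ for an $r$-matrix $r$ by \cite[Subsection 5.4]{Ab2}. So the proposition implies Theorem \ref{A}.(1).

\subsection{Proof of Proposition \ref{prop:double}}
We adapt the central polynomial proof of the Artin-Procesi theorem; see \cite{Ro}. By Formanek and Razmyslov there is a multilinear polynomial $\Phi(X_1,\dots,X_\nu)$ whose values on $\End(A)$ are scalars, not all zero. It is non-zero on some tuple of matrix units.

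For $x_i\in A$ and $m_i\in\End(A)$ consider
\[
\Psi=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,m_0L_{x_{\pi(1)}}m_1\cdots L_{x_{\pi(d)}}m_d .
\]
The operators $L_{b_i}$ are linearly independent. So there are $v_i\in A$ and $\xi_i\in A^*$ with $\det(\xi_i(b_jv_i))_{i,j=1}^d\ne0$. For $x_i=b_i$ and $m_i=v_i\otimes\xi_{i+1}$, with $v_0$ and $\xi_{d+1}$ arbitrary, $\Psi$ equals this determinant times $v_0\otimes\xi_{d+1}$. Thus $\Psi$ can be made any operator of rank one.

Substitute $\Psi$ for $X_1$ in $\Phi$. Choose $m_0,\dots,m_d,X_2,\dots,X_\nu$ so that the value at $x_i=b_i$ is $1$. Write these operators as polynomials in the $L_{b_j},R_{b_j}$, and then replace each $b_j$ in them by a variable $y_j$. We obtain a polynomial $F(x;y)$ in multiplication operators. It is multilinear and alternating in $x_1,\dots,x_d$, its values on $A$ are scalars, and $F(b;b)=1$ on $A$. Therefore $A$ satisfies the identities
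\[
F(uv)=(Fu)v=u(Fv),\qquad F(x;y)u=\sum_{i=1}^dF(x_1,\dots,x_{i-1},u,x_{i+1},\dots,x_d;y)\,x_i .
\]
The last one holds because the difference of its sides is alternating in $d+1$ vectors. Both identities hold in $D$.

Let $R\subseteq\End(D)$ be the unital algebra generated by the values of $F$ on $D$. Its elements commute with all multiplications and are polynomials in them, so $R$ is commutative. As $A$-bimodules, $A\ps z$ and $D/A\ps z\cong A\otimes\bC\ps z^\vee$ are direct sums of copies of $A$. Hence $(F(b;b)-1)^2=0$ on $D$, and $F(b;b)$ is invertible in $R$. The last identity now shows that the algebra homomorphism $A\otimes R\to D$, $a\otimes f\mapsto f(a)$, is onto.

Any $A$-subbimodule of $A\otimes R$ is stable under $\End(A)$, so it has the form $A\otimes I$. For the kernel, $I$ annihilates $A$, hence also $RA=D$, so $I=0$. For the subalgebra $A\ps z$, the space $I$ is the ring of bimodule maps $A\to A\ps z$, which is $\bC\ps z$.

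Since $D=D^2$, the elements of $R$ are self-adjoint for $\mathrm{ev}$. So for $f\in R$ the form $\mathrm{ev}(f(a),b)$ on $A$ is symmetric and associative, and it equals $\ell(f)\beta$ for a scalar $\ell(f)$. Then $\mathrm{ev}=\beta\otimes\ell$. The axioms of a trace extension follow from the corresponding properties of $A\ps z\subseteq D$.\qed

\section{Geometrization over an arbitrary simple algebra}\label{sec:geom}

\subsection{The spectral curve}
Fix an $r$-matrix $r$ of type $(n,\lambda)$. Let $M\coloneqq\{f\in\bC\ls z\mid fW_+\subseteq W_+\}$, let $K$ be the fraction field of $M$, and put $\cA_K\coloneqq KW_+$.

\begin{proposition}\label{prop:geom}
\begin{enumerate}
\item $K$ is the function field of a smooth projective curve $X$, and $\bC\ls z$ is its completion at a point $p$. There is a vector bundle of algebras $\cA$ on $X$ with generic fibre $\cA_K$ such that $\widehat\cA_p=A\ps z$, $W_+\subseteq V\coloneqq\Gamma(X\setminus p,\cA)$ and $\tH^1(\cA)=0$.
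\item On $\cA_K$ the form $B$ takes values in the rational one-forms on $X$. The dual $\cA^\vee\coloneqq\{a\mid B(a,\cA)\subseteq\Omega_X\}\cong\cA^*\otimes\Omega_X$ is contained in $\cA(-np)$.
\item The series $r$ is the expansion at $(p,p)$ of a section $\rho\in\tH^0(\cA\boxtimes\cA(\Delta))$ whose polar part is the tensor $B^{-1}$.
\item Let $\cE$ be a vector bundle on a smooth projective curve $X'$, with identifications $\widehat\cO_{X',p'}=\bC\ps z$ and $\widehat\cE_{p'}=A\ps z$. If $r$ is the expansion of a global section of $\cE\boxtimes\cE(\Delta)$, then $\bC(X')=K$.
\end{enumerate}
\end{proposition}

Part (1) is known from \cite{Os,Ab1}, and we recall the argument. By Subsection \ref{sec:manin}, equivalent $r$-matrices have isomorphic pointed curves $(X,p)$. The $K$-algebra $\cA_K$ is simple, because $\cA_K\otimes_K\bC\ls z=A\ls z$.

\subsubsection{Proof of Proposition \ref{prop:geom}.(1)}
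By \eqref{eq:W}, each $az^{-k}$ with $0\neq a\in A$ and $k\ge1$ is the leading term of an element of $W_+$. So for all large $k$, every non-zero element of $\End(A)z^{-k}$ is the leading term of a polynomial in multiplications by elements of $W_+$. Substituting such operators into $\Phi$, we see that $M$ has elements of every large pole order. The orders of the non-zero elements of $W_+$ are bounded above by \eqref{eq:W}. Hence $M\cap z\bC\ps z=0$.

Fix $f\in M$ with a pole of order $k>0$. Comparing leading terms shows that $M$ and $W_+$ are free $\bC[f]$-modules of ranks $k$ and $kd$. Thus $[K:\bC(f)]=k$ and $\dim_K\cA_K=d$. The $z$-adic valuation maps $K^\times$ onto $\bZ$ and defines a point $p$ of the smooth projective model $X$. By degree, $p$ is the only pole of $f$. So $\cO(X\setminus p)$ is the integral closure of $\bC[f]$ in $K$.

The algebra $V\coloneqq\cO(X\setminus p)W_+$ is a finitely generated $\cO(X\setminus p)$-module of rank $d$ which spans $A\ls z$ over $\bC\ls z$. Gluing it with $A\ps z$ gives $\cA$. We have $\tH^0(\cA)=V\cap A\ps z$ and $\tH^1(\cA)=A\ls z/(V+A\ps z)=0$.\qed

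\subsubsection{Proof of Proposition \ref{prop:geom}.(2)}
The form $B$ identifies $A\ls z$, linearly over $\bC\ls z$, with the formal Laurent sections of $\cA^*\otimes\Omega_X$ at $p$. By Serre duality, the annihilator of $\Gamma(X\setminus p,\cA)$ under the residue pairing is $\Gamma(X\setminus p,\cA^*\otimes\Omega_X)$. This space is therefore identified with $V^\perp$, and $\dim_KKV^\perp=d$. On the other hand
\[
V^\perp\subseteq W_+^\perp\subseteq W_+\subseteq V .
\]
Hence $KV^\perp=\cA_K$, which says that $B$ is rational on $\cA_K$. The same chain gives $\cA^\vee\subseteq\cA$ on $X\setminus p$. At $p$ the completion of $\cA^\vee$ is $z^nA\ps z$.\qed

\subsubsection{Proof of Proposition \ref{prop:geom}.(3)}
By (2), $B^{-1}$ is a global section of $\cA\otimes\cA\otimes\Omega_X^{-1}$, which is the quotient of $\cA\boxtimes\cA(\Delta)$ by $\cA\boxtimes\cA$. Its expansion at $p$ is $z^n\lambda\gamma\,\partial_z$. The K\"unneth formula gives $\tH^1(\cA\boxtimes\cA)=0$, so $B^{-1}$ lifts to a section $\rho_0$. Then $r-\rho_0\in(A\otimes A)\ps{x,y}$.

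The diagonal does not meet $(X\setminus p)\times\{p\}$, so the Taylor coefficients of $\rho_0$ in $y$ lie in $V\otimes A$. The same holds for $r$. Hence $r-\rho_0\in\tH^0(\cA)\otimes A\ps y$. Since $r=\overline r$, the same argument applied to $\overline{\rho_0}$ gives $r-\rho_0\in A\ps x\otimes\tH^0(\cA)$. Therefore $r-\rho_0\in\tH^0(\cA)^{\otimes2}$.\qed

\subsubsection{Proof of Proposition \ref{prop:geom}.(4)}
As in (3), we have $W_+\subseteq\Gamma(X'\setminus p',\cE)$. Let $f\in M$ and $0\ne w\in W_+$. All $f^kw$ are regular sections on $X'\setminus p'$, so $f\in\cO(X'\setminus p')$. Thus $K$ is a subfield of $\bC(X')$ containing functions of two consecutive degrees. Its index divides both degrees, so $K=\bC(X')$.\qed

\subsection{The genus bound}\label{sec:genus}
We complete the proof of Theorem \ref{A}.(2). Let $g$ be the genus of $X$. Recall that in characteristic zero the minimal slope $\mu_{\min}$ is additive under tensor products, and that $\operatorname{Hom}(\cE,\cF)=0$ if $\mu_{\min}(\cE)>\mu_{\max}(\cF)$; see \cite{HL}.

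Every quotient bundle of $\cA$ has vanishing $\tH^1$, so $\mu_{\min}(\cA)\ge g-1$ by Riemann-Roch. Suppose $g\ge1$, and let $\cF$ be the first step of the Harder-Narasimhan filtration of $\cA$. Then
\[
\mu_{\min}(\cF\otimes\cA)\ge\mu(\cF)>\mu_{\max}(\cA/\cF)
\]
if $\cF\ne\cA$. So $\cF\cA$ and $\cA\cF$ lie in $\cF$. As $\cA_K$ is simple, $\cF=\cA$.

The multiplication is now a non-zero map $\cA\otimes\cA\to\cA$ of semistable bundles, so $2\mu(\cA)\le\mu(\cA)$. We obtain $0\le g-1\le\mu(\cA)\le0$. Hence $g=1$, the bundle $\cA$ is semistable of degree zero, and $\tH^0(\cA)=0$. Comparing degrees in $\cA^\vee\subseteq\cA(-np)$ gives $n=0$.\qed

\subsection{Elliptic $r$-matrices}\label{sec:elliptic}
Let $X=\bC/(\bZ+\bZ\tau)$ with $\operatorname{Im}\tau>0$. Let $\mathcal C$ be the tensor category of finite-dimensional spaces $E$ with commuting operators $\sigma_1,\sigma_2$ such that $\sigma_1$ is diagonalizable and all eigenvalues of both have modulus one. An object of $\mathcal C$ defines a bundle $\cE_\sigma$ of degree zero. Its sections are the holomorphic functions with $f(u+1)=\sigma_1f(u)$ and $f(u+\tau)=\sigma_2f(u)$.

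A global section has a Fourier expansion $\sum_{k\in\mathbb R}f_k\exp(2\pi iku)$ with $\sigma_2f_k=\exp(2\pi ik\tau)f_k$. This forces $f_k=0$ for $k\neq0$. So $\tH^0(\cE_\sigma)$ is the space of common fixed vectors. Applying this to spaces of linear maps, we see that the tensor functor $E\mapsto\cE_\sigma$ is fully faithful.

By Atiyah \cite{At}, an indecomposable bundle of degree zero is an iterated self-extension of a line bundle of degree zero, and it is determined by this line bundle and its rank. It is thus the image of a unitary character tensored with the object in which $\sigma_1=1$ and $\sigma_2$ is a unipotent Jordan block. Hence every semistable bundle of degree zero is of the form $\cE_\sigma$.

Now let $E=A$, and let $\sigma_1,\sigma_2$ be automorphisms of $(A,\beta)$ as above without a common non-zero fixed vector. Then $\cE_\sigma$ has no cohomology. So there is a unique meromorphic function $r_\sigma\colon\bC\to A\otimes A$ with
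\[
r_\sigma(u+1)=(\sigma_1\otimes1)r_\sigma(u),\qquad r_\sigma(u+\tau)=(\sigma_2\otimes1)r_\sigma(u),
\]
whose poles are simple and lie in $\bZ+\bZ\tau$, and whose residue at $0$ is $\gamma$. By uniqueness it is fixed by $\sigma_i\otimes\sigma_i$. Therefore $r_\sigma(x-y)$ is a section of $\cE_\sigma\boxtimes\cE_\sigma(\Delta)$.

\subsubsection{Proof of Theorem \ref{A}.(3)}
The algebra $\Gamma(X\setminus0,\cE_\sigma)$ is a complement of $A\ps z$, because $\cE_\sigma$ has no cohomology. It is isotropic by the residue theorem. It contains the complement attached to $r_\sigma(x-y)$, so the two are equal. By Subsection \ref{sec:manin}, $r_\sigma(x-y)$ is an $r$-matrix. Its spectral curve is $X$ by Proposition \ref{prop:geom}.(4).

Conversely, let $r$ have spectral curve $X$, with $p=0$. By Subsection \ref{sec:genus} we have $\cA\cong\cE_\sigma$ for some $E\in\mathcal C$. By full faithfulness, the multiplication and the form $B/du$ come from a multiplication and a form on $E$ which are invariant under $\sigma_1,\sigma_2$. Then $E\cong\cA|_p\cong A$ and $B=\kappa\beta\,du$ with $\kappa\in\bC^\times$. Since $\tH^0(\cA)=0$, there is no common fixed vector, and a section of $\cA\boxtimes\cA(\Delta)$ is determined by its polar part. Thus $\kappa\rho=r_\sigma(x-y)$. Expansions of $\rho$ in different coordinates and algebra trivializations at $p$ are equivalent, so $r$ is equivalent to $r_\sigma(x-y)$.\qed

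\subsection{Genus zero and the proof of Theorem \ref{A}.(4)}
By Subsection \ref{sec:genus} we may assume $X=\bP^1$. Write $\cA=\bigoplus_i\cO(k_i)$ with $-1\le k_1\le\dots\le k_d$, and put $\cF_j\coloneqq\bigoplus_{k_i\ge j}\cO(k_i)$. Then $\cF_i\cF_j\subseteq\cF_{i+j}$. Since $\cA_K^2=\cA_K$, we have $k_1\le0$.

If $k_1=0$, then $\cF_1$ is a proper ideal, so all $k_i$ vanish. If $k_1=-1$, a gap $k_{i+1}\ge k_i+2$ would make $\cF_{k_{i+1}}=\cF_{k_{i+1}-1}$ a non-zero proper ideal. So $k_i\le i-2$ for all $i$. In both cases $\deg\cA\le\max\{0,d(d-3)/2\}$. The inclusion $\cA^\vee\subseteq\cA(-np)$ gives $-\deg\cA-2d\le\deg\cA-nd$. Hence
\[
n\le2+\frac{2\deg\cA}d\le\max\{2,d-1\}.
\]

For sharpness let $n\ge2$. Take the space with basis $a_{-1},a_0,\dots,a_{n-1}$ and put
\[
a_ia_j=\begin{cases}a_{i+j}&\text{if }-1\le i+j\le n-1,\\0&\text{otherwise,}\end{cases}\qquad\beta(a_i,a_j)=\delta_{i+j,n-2}.
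\]
Then $\beta(a_ia_j,a_k)=\delta_{i+j+k,n-2}$, so $\beta$ is an algebra metric. Repeated multiplication by $a_{-1}$ carries any non-zero element to a non-zero multiple of $a_{-1}$. Repeated multiplication by $a_1$ then produces the whole basis. So the algebra is simple, of dimension $n+1$.

The maps $\varphi(x)a_i=x^ia_i$ are automorphisms, and $\gamma/(x-y)$ solves \eqref{eq:cybe}; see Lemma \ref{lem:pencil}. Hence
\[
\frac{(\varphi(x)\otimes\varphi(y))\gamma}{y^{-1}-x^{-1}}=\frac1{x-y}\sum_{i=-1}^{n-1}x^{i+1}y^{n-1-i}\,a_i\otimes a_{n-2-i}
\]
is a solution as well. Its numerator is a polynomial which equals $x^n\gamma$ on the diagonal, so it has type $(n,1)$.\qed

\smallskip
In particular, the admissibility assumed in the lead-in to \cite[Corollary 5.4]{Ab2} cannot simply be omitted from that statement.

\begin{remark}\label{rem:stolin}
Once $\cA$ and $B$ are fixed, what remains is a finite-dimensional problem. Put $\widetilde V=V\times A[z]/z^nA[z]$. Its orthogonal $\widetilde V^\perp=V^\perp\times0$ is an ideal of finite codimension in $\widetilde V$, and it lies in every Lagrangian subspace of $D_n(A)$ contained in $\widetilde V$. Moreover $A\ps z+\widetilde V=D_n(A)$, $A\ps z\cap\widetilde V=\tH^0(\cA)$ and $A\ps z\cap\widetilde V^\perp=0$. So the $r$-matrices of type $(n,\lambda)$ with $W_+\subseteq V$ correspond bijectively to the Lagrangian subalgebras of $\widetilde V/\widetilde V^\perp$ complementary to $\tH^0(\cA)$.
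\end{remark}

\section{Categorization over semistable and polystable algebras}\label{sec:curv}

\subsection{The main theorem}
We keep the notation of Proposition \ref{prop:geom}. Theorems \ref{B} and \ref{C} follow from the next statement.

\begin{theorem}\label{thm:local}
Let $A$ be semistable.
\begin{enumerate}
\item The order $e$ of $\chi$ is finite, and $\eta^e$ is a rational $e$-differential on $X$.
\item The number $\theta_q\coloneqq-\frac1e\ord_q(\eta^e)$ is non-negative for all $q\in X$.
\item If $A$ is polystable and $\theta_q=0$, then $\cA|_q\cong A$.
\end{enumerate}
\end{theorem}

Since $\sum_q\theta_q=2-2g$ and $\theta_p=n$, parts (1) and (2) give Theorem \ref{B}.

\subsection{A local estimate}

\begin{lemma}\label{lem:mid}
Let $(E,b)$ be a $d$-dimensional metric algebra over $\bC\ls t$. Let $P\subseteq E$ be a full $\bC\ps t$-lattice which is closed under multiplication and contains its dual lattice. Then there are integers $m_i\ge0$ and a basis $v_1,\dots,v_d$ of $P$ such that the vectors $w_i=t^{m_i/2}v_i$ are orthonormal and their structure constants $C_{ijk}\in\bC\ls{t^{1/2}}$ satisfy
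\[
\ord C_{ijk}\ge\frac{m_i+m_j+m_k}6 .
\]
\end{lemma}

\begin{proof}
A lattice over $\bC\ps t$ has an orthogonal basis, and all units are squares. So we can choose a basis with $b(v_i,v_j)=\delta_{ij}t^{-m_i}$. The dual lattice has the basis $t^{m_i}v_i$, hence $m_i\ge0$.

The inclusion $v_iv_j\in P$ means that $\ord C_{ijk}\ge(m_i+m_j-m_k)/2$. Since $C_{ijk}=C_{jki}=C_{kij}$, the two cyclic shifts of this bound hold too. The mean of the three bounds is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\subsubsection{Proof of (1)}
If $\chi$ had infinite order, it would be onto $\bC^\times$. Then $Z(A)$ would be a cone by \eqref{eq:scale}, and its closure would contain $0$. So $e<\infty$.

Choose a non-constant $t\in K$ and write $B=b\,dt$. Then $b$ is an algebra metric on $\cA_K$. The algebras $\cA_K$ and $A\otimes K$ become isomorphic over $\bC\ls z$. By the Nullstellensatz they do so over every algebraically closed field $E\supseteq K$. Any such isomorphism carries $b$ to $s\beta$ for some $s\in E^\times$. Another choice changes $s$ by a value of $\chi$, so $s^e$ is independent of the choice.

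Taking $E=\overline K$, we see that $s^e$ is Galois invariant. So it lies in $K$ and is the same for all $E$. Taking $E\supseteq\bC\ls z$ and the given identification with $A\ls z$, we get
\begin{equation}\label{eq:s}
\eta^e=s^e\,dt^e .
\end{equation}
This proves (1).\qed

\subsubsection{Proof of (2) and (3)}
Let $t$ be a local parameter at $q$, and let $E$ be the field of Puiseux series in $t$. Identify $(\cA_K\otimes_KE,b)$ with $(A\otimes E,s\beta)$. By \eqref{eq:s} we have $\ord s=-\theta_q$. By Proposition \ref{prop:geom}.(2), Lemma \ref{lem:mid} applies to $P=\widehat\cA_q$. In particular $C$ has no pole, and $C(0)$ is defined.

The vectors $s^{1/2}w_i$ form a $\beta$-orthonormal basis of $A\otimes E$ with structure tensor $s^{1/2}C$. Hence every complex polynomial which vanishes on $Z(A)$ vanishes at $s^{1/2}C$. If $\theta_q\le0$, we may set $t=0$ and obtain
\[
s(0)^{1/2}C(0)\in\overline{Z(A)} .
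\]
For $\theta_q<0$ the left-hand side is zero, contrary to semistability. This proves (2).

Now let $\theta_q=0$ and let $Z(A)$ be closed. Then a non-zero multiple of $C(0)$ lies in $Z(A)$, so $C(0)$ defines an algebra isomorphic to $A$. If some $m_i$ were positive, the lemma would give $C_{ijk}(0)=0$ for all $j,k$. This algebra would then contain an element $a\neq0$ with $aA=0$, which is impossible. So all $m_i$ vanish, and $C(0)$ is the structure tensor of $\cA|_q=P/tP$.\qed

\subsection{Proof of Theorem \ref{C}}
We use the following facts about a vector bundle of algebras on a smooth curve whose fibres at all closed points are isomorphic to $A$. They are \cite[Propositions 6.4 and 6.9]{Ab2}, and the second rests on Pianzola's theorem \cite{Pi}.
\begin{itemize}
\item The bundle is locally isomorphic to $A\otimes\cO$ in the \'etale topology.
\item Over $\operatorname{Spec}\bC[z]$ its algebra of sections is isomorphic to $A[z]$. Over $\operatorname{Spec}\bC[v,v^{-1}]$ it is isomorphic to $L(A,\sigma)$ for an automorphism $\sigma$ of finite order.
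\end{itemize}
If $g=1$, then $r$ is elliptic by Theorem \ref{A}. So let $X=\bP^1$, and let $X^\circ$ consist of $p$ and all points with $\theta_q=0$. By Theorem \ref{thm:local}.(3), all fibres of $\cA$ over $X^\circ$ are isomorphic to $A$.

Suppose first that all $\theta_q$ are integers. Then $\eta^e$ is the $e$-th power of a rational one-form, so $\eta$ is rational. It has either one double pole or two simple poles. By \eqref{eq:s}, in any algebra trivialization of $\cA_K$ over a finite extension of $K$, the form $B$ is a constant multiple of $\beta\eta$.

\subsubsection{At most one pole lies outside $p$}
Choose a global coordinate, again called $z$, with $z(p)=0$ and with the other pole at $\infty$ if there is one. Then $\eta$ is a constant multiple of $z^{-n}dz$, where $n\in\{0,1,2\}$. On the affine line we have $\cA\cong A\otimes\cO$ and $B=\kappa\beta z^{-n}dz$. The section $\kappa\rho-y^n\gamma/(x-y)$ has no pole along the diagonal, so it is a polynomial. This gives classes (3), (4) and (5).

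\subsubsection{Two simple poles lie outside $p$}
Choose a coordinate $v$ with the poles at $0,\infty$ and with $v(p)=1$. Identify $\Gamma(X^\circ,\cA)$ with $L(A,\sigma)$, where $\sigma$ has order $m$. Then $B=\kappa\beta\,dv/v$. The values of $B$ are rational in $v$, so $\beta(A_i,A_j)=0$ unless $m$ divides $i+j$. Thus $\sigma$ preserves $\beta$, and $\gamma=\sum_j\gamma_j$ with $\gamma_j\in A_j\otimes A_{-j}$. The section
\[
\frac{v_2}{v_1-v_2}\sum_{j=0}^{m-1}v_1^{j/m}v_2^{-j/m}\gamma_j
\]
over $X^\circ\times X^\circ$ has the same polar part as $\kappa\rho$. So their difference lies in $L(A,\sigma)^{\otimes2}$. Substituting $v^{1/m}=\exp(z/m)$ gives class (2).

\subsubsection{Some $\theta_q$ is not an integer}
Then $r$ is polyhedral. The isomorphisms $A\otimes\cO\to\cA$ form a $G$-torsor over $X^\circ$. A connected component $Y^\circ$ of its quotient by the identity component $G^\circ$ is a finite \'etale Galois cover of $X^\circ$. Over $Y^\circ$ the structure group reduces to $G^\circ$.

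By Steinberg's theorem \cite{Ste}, a torsor under a connected linear group over a complex curve is generically trivial. It therefore reduces to a Borel subgroup and is Zariski locally trivial. A trivialization near a point above $p$ turns $\rho$ into a rational function on $Y\times Y$, where $Y$ is the smooth completion of $Y^\circ$.

\subsubsection{Concluding the proof}
Each normal form in (2)--(5) is a global section of $\cE\boxtimes\cE(\Delta)$ on $\bP^1\times\bP^1$, for a sufficiently large extension $\cE$ of $L(A,\sigma)$ or $A[z]$. By Proposition \ref{prop:geom}.(4), its spectral curve is the $v$-line or the $z$-line. So the six classes are distinguished by $g$, $n$ and the numbers $\theta_q$, which are invariant under equivalence.

If $e=1$, all $\theta_q$ are integers and class (6) is empty. By Lemma \ref{lem:KN}, this applies to algebras with a compact form.\qed

\section{Construction of polyhedral $r$-matrices}\label{sec:poly}

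\subsection{Pencils of multiplications}
The following lemma is a metric version of the constructions in \cite{GS,OS}.

\begin{lemma}\label{lem:pencil}
Let $\mu_t=\mu_0+t\mu'$ be a pencil of multiplications on the vector space $A$, for all of which $\beta$ is associative. Let $\psi\colon(A\ps z,\mu_z)\to A\ps z$ be an isomorphism of $\bC\ps z$-algebras. Then $r=(\psi(x)\otimes\psi(y))\gamma/(x-y)$ solves \eqref{eq:cybe}.
\end{lemma}

\begin{proof}
Let $c(t)$ be the structure tensor of $\mu_t$ in an orthonormal basis. Compute the products $\gamma^{13}\gamma^{12}$, $\gamma^{12}\gamma^{23}$ and $\gamma^{23}\gamma^{13}$ with $\mu_t$. Their coefficients at $b_i\otimes b_j\otimes b_k$ are $c_{kji}(t)$, $c_{ikj}(t)$ and $c_{jik}(t)$. So all three equal one tensor $T(t)$.

In the three terms of \eqref{eq:cybe} the products are taken in the first, second and third factor respectively. Hence the left-hand side is the image under $\psi(z_1)\otimes\psi(z_2)\otimes\psi(z_3)$ of
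\[
\frac{(z_2-z_3)T(z_1)-(z_1-z_3)T(z_2)+(z_1-z_2)T(z_3)}{(z_1-z_2)(z_1-z_3)(z_2-z_3)} .
\]
This vanishes because $T$ has degree at most one in $t$.
\end{proof}

\subsection{The algebras $A_N$}
Let $A_N$ have the basis $h,a_j,a_j'$ with $j\in\bZ/N\bZ$. Define a symmetric form and a commutative multiplication by
\begin{gather}
\beta(h,h)=\beta(a_j,a_j')=1,\notag\\
ha_j=a_{j+1},\qquad ha'_{j+1}=a_j',\qquad a_ja'_{j+1}=h,\label{eq:AN}
\end{gather}
all other values on basis vectors being zero. The trilinear form $\beta(ab,c)$ equals $1$ on the permutations of the triples $(h,a_j,a'_{j+1})$ and vanishes on all other triples of basis vectors. So $\beta$ is an algebra metric.

The algebra is simple. Indeed, $L_h$ kills $h$ and is invertible on $U=h^\perp$, so every ideal is the sum of its intersections with $\bC h$ and $U$. An ideal containing $0\ne u\in U$ contains $uU=\bC h$, and an ideal containing $h$ contains $hU=U$.

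It is also polystable. In the given basis, the matrix $H$ formed from the components of the trilinear form is $\operatorname{diag}(2N,2,\dots,2)$. The vectors $(a_j+a_j')/\sqrt2$ and $(a_j-a_j')/\sqrt{-2}$ are $\beta$-orthonormal. They arise by a unitary change of basis in $U$, which leaves $H$ unchanged. So Lemma \ref{lem:KN}.(1) applies.

\subsection{The solutions}
Let $q_1,\dots,q_N\in\bC^\times$, not necessarily distinct. Choose $s\in\bC\ps z^\times$ with
\begin{equation}\label{eq:curve}
s^N=(z-q_1)\cdots(z-q_N),
\end{equation}
and put $f_1=1$ and $f_{j+1}=sf_j/(z-q_j)$. Then $f_{N+1}=f_1$, so the index may be read modulo $N$.

\begin{theorem}\label{thm:explicit}
The series
\begin{equation}\label{eq:explicit}
r(x,y)=\frac{s(x)s(y)}{x-y}\Bigl(h\otimes h+\sum_{j=1}^N\Bigl(\frac{f_j(x)}{f_j(y)}\,a_j\otimes a_j'+\frac{f_j(y)}{f_j(x)}\,a_j'\otimes a_j\Bigr)\Bigr)
\end{equation}
is an $r$-matrix of type $(0,s^2)$ over $A_N$. Its spectral curve is the $z$-line, and $\eta=\prod_j(z-q_j)^{-2/N}dz$.
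\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:explicit}}
Define $\mu_t$ by multiplying the three right-hand sides in \eqref{eq:AN} by $t-q_j$. The form $\beta$ is associative for $\mu_t$. Put
\[
\psi(h)=sh,\qquad\psi(a_j)=sf_ja_j,\qquad\psi(a_j')=sf_j^{-1}a_j' .
\]
The relation $(z-q_j)f_{j+1}=sf_j$ gives
\begin{align*}
\psi(h)\psi(a_j)&=s^2f_ja_{j+1}=(z-q_j)\psi(a_{j+1}),\\
\psi(h)\psi(a'_{j+1})&=s^2f_{j+1}^{-1}a'_j=(z-q_j)\psi(a'_j),\\
\psi(a_j)\psi(a'_{j+1})&=s^2f_jf_{j+1}^{-1}h=(z-q_j)\psi(h).
\end{align*}
So Lemma \ref{lem:pencil} applies, and the solution it provides is \eqref{eq:explicit}. The numerator equals $s^2\gamma$ on the diagonal, which gives the type and $\eta=s^{-2}dz$. Finally $W_+=\psi(z^{-1}A_N[z^{-1}])$, so $M=\bC[z^{-1}]$ and $K=\bC(z)$.\qed

\subsubsection{Proof of Theorem \ref{D}}
Given \eqref{eq:SC}, translate the coordinate so that no $t_i$ is zero. Let the list $q_1,\dots,q_N$ contain $t_i$ exactly $N\theta_i/2$ times. Then \eqref{eq:explicit} has the required form $\eta$.

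The surface of a convex polyhedron is a flat sphere with cone angles $2\pi(1-\theta_i)$, where $0<\theta_i<1$ and $\sum\theta_i=2$. By \cite{Tr} it is isometric to $\bP^1$ with the metric $|\kappa\prod_i(t-t_i)^{-\theta_i}dt|$ for suitable $t_i$ and $\kappa$. The constant $\kappa$ is obtained by rescaling $r$. This proves (1).

For (2), let $N$ be odd and let the $q_j$ be distinct. Suppose that \eqref{eq:equiv} transforms \eqref{eq:explicit} into the expansion $\widetilde r$ of a rational function on $Y\times Y$ at a point of the diagonal. We regard $\bC(Y)$ as a subfield of $\bC\ls z$. The Taylor coefficients of $\widetilde r$ in $y$ are rational in $x$. So the space $\widetilde W_+$ attached to $\widetilde r$ lies in $A_N\otimes\bC(Y)$, and all its multipliers lie in $\bC(Y)$. In particular $u\in\bC(Y)$.

The residue of $\widetilde r$ along the diagonal shows that $\widetilde\eta$ is a rational form on $Y$. Since $e$ is finite, $\widetilde\eta$ is a constant multiple of $s(u)^{-2}du$. Thus $s(u)^2\in\bC(Y)$, and $s(u)\in\bC(Y)$ because $N$ is odd. So $Y$ dominates the smooth plane curve \eqref{eq:curve}, whose genus is $(N-1)(N-2)/2$.\qed

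\subsection{Outlook}
As in \cite[Theorem B]{Ab2}, Theorem \ref{C} gives normal forms and does not list the solutions within the classes of genus zero. Remark \ref{rem:stolin} reduces that problem to finite-dimensional algebra, but no list is known even for rational solutions over $\mathfrak{sl}_n$. We also do not know which polystable algebras with $e>1$ admit polyhedral $r$-matrices, or which polyhedra occur for a given algebra.

\appendix
\section{Notations and conventions}\label{sec:not}

\subsubsection*{Algebras}
An algebra is a vector space with a bilinear product. It is simple if $A^2\ne0$ and it has no non-zero proper two-sided ideal. The operators $L_a$ and $R_a$ are left and right multiplication by $a$. In \eqref{eq:cybe} each product is taken in the tensor factor that the two terms share; for example $(a\otimes b)^{13}(a'\otimes b')^{12}=aa'\otimes b'\otimes b$.

For an automorphism $\sigma$ of order $m$, the space $A_j$ is its eigenspace for $\exp(2\pi ij/m)$. The twisted loop algebra is the $\bC[v,v^{-1}]$-algebra $L(A,\sigma)=\bigoplus_{j\in\bZ}A_jv^{j/m}$.

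\subsubsection*{Geometry}
Curves are irreducible. For a vector bundle $\cE$ on a smooth curve $X$, we write $\cE|_q$ for the fibre and $\widehat\cE_q$ for the completed stalk at $q$. The slope is $\mu=\deg/\operatorname{rank}$, and $\mu_{\min},\mu_{\max}$ are the extreme slopes of the Harder-Narasimhan filtration. The diagonal of $X\times X$ is $\Delta$. The polar part of a section of $\cE\boxtimes\cE(\Delta)$ is its restriction to $\Delta$, which is a section of $\cE\otimes\cE\otimes\Omega_X^{-1}$. An $e$-differential is a section of $\Omega_X^{\otimes e}$.

\begin{thebibliography}{AMSZ}
\footnotesize
\bibitem[Ab1]{Ab1} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang-Baxter equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.
\bibitem[Ab2]{Ab2} R. Abedin, \emph{Classification of $D$-bialgebra structures on power series algebras}, arXiv:2301.13022.
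\bibitem[AMSZ]{AMSZ} R. Abedin, S. Maximov, A. Stolin, E. Zelmanov, \emph{Topological Lie bialgebras, Manin triples and their classification over $\mathfrak g\ps x$}, Comm. Math. Phys. 405 (2024), article 5.
\bibitem[Al]{Al} A. D. Alexandrov, \emph{Convex polyhedra}, Springer, 2005.
\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.
\bibitem[BD]{BD} A. Belavin, V. Drinfeld, \emph{Solutions of the classical Yang-Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982), 159--180.
\bibitem[BG]{BG} I. Burban, L. Galinat, \emph{Torsion free sheaves on Weierstrass cubic curves and the classical Yang-Baxter equation}, Comm. Math. Phys. 364 (2018), 123--169.
\bibitem[CWY]{CWY} K. Costello, E. Witten, M. Yamazaki, \emph{Gauge theory and integrability, I}, ICCM Not. 6 (2018), 46--119.
\bibitem[GS]{GS} I. Golubchik, V. Sokolov, \emph{Compatible Lie brackets and the Yang-Baxter equation}, Theoret. and Math. Phys. 146 (2006), 159--169.
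\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem[KN]{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem[MSZ]{MSZ} F. Montaner, A. Stolin, E. Zelmanov, \emph{Classification of Lie bialgebras over current algebras}, Selecta Math. 16 (2010), 935--962.
\bibitem[OS]{OS} A. Odesskii, V. Sokolov, \emph{Pairs of compatible associative algebras, classical Yang-Baxter equation and quiver representations}, Comm. Math. Phys. 278 (2008), 83--99.
\bibitem[Os]{Os} V. Ostapenko, \emph{Endomorphisms of lattices of a Lie algebra over formal power series field}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).
\bibitem[Pi]{Pi} A. Pianzola, \emph{Vanishing of $H^1$ for Dedekind rings and applications to loop algebras}, C. R. Math. Acad. Sci. Paris 340 (2005), 633--638.
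\bibitem[Ro]{Ro} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.
\bibitem[Ste]{Ste} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem[Sto]{Sto} A. Stolin, \emph{On rational solutions of Yang-Baxter equation for $\mathfrak{sl}(n)$}, Math. Scand. 69 (1991), 57--80.
\bibitem[Tr]{Tr} M. Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. 32 (1986), 79--94.
\bibitem[Zh]{Zh} V. Zhelyabin, \emph{Jordan bialgebras and their relation to Lie bialgebras}, Algebra and Logic 36 (1997), 1--15.
\end{thebibliography}

\end{document}
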